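\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\val}{\mathrm{val}}
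\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly Optimal Variety Evasive Subspace Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-subspaces of a projective or affine $n$-space is \emph{$(n,d,\eps)$-evasive} if every variety of degree at most $d$ is met in at most the expected dimension by all but an $\eps$-fraction of the family. Such a family has $\Omega(B/\eps)$ members, where $B=\binom{n-k+d}{d}$. The explicit constructions of Guo and of Andrews and Garg come within a polynomial of the optimal size only in restricted ranges of the parameters.

We give explicit families of size $\poly(B,n)/\eps$ for all $n,k,d,\eps$ and in every characteristic. This is polynomial in the optimal size. In characteristic zero we reduce the size to $O(n^{12}B/\eps)$, which is optimal up to a factor polynomial in $n$ alone. The bit complexity of both constructions is polynomial in their size. As an application, we obtain a derandomization of Noether's normalization lemma with the same guarantees, for varieties of any dimension and degree.

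The subspaces come from translating the kernel of a Vandermonde matrix by a one-parameter subgroup of the torus. To prove the sharper bound, we turn the translates that meet a variety into independent differential forms on it using H\"ormander's $L^2$ estimate, and we count those forms using Castelnuovo theory.
\end{abstract}

\section{Introduction}

A \emph{hitting set} for a class of polynomials is a list of points such that no nonzero polynomial in the class vanishes on the whole list. Finding small hitting sets deterministically is the problem of black-box polynomial identity testing (PIT), a central question of algebraic derandomization \cite{SY10}. In geometric terms, one wants a few points that no hypersurface from a given class can contain simultaneously.

A variety of codimension $k+1$ is avoided not just by a general point but by a general $k$-dimensional subspace. Guo \cite{Guo24} asked for short explicit lists of subspaces that can stand in for a general one, and named them \emph{variety evasive subspace families}. For hypersurfaces these are hitting sets, and for linear varieties they are the lossless rank condensers of \cite{GR08,FS12,FSS14}. For the class of all varieties of a given degree, the optimal size is known, but explicit constructions have been superpolynomially larger. In this paper we close that gap.

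\subsection{Variety Evasive Subspace Families}

Throughout, $\F$ is an algebraically closed field, and $\proj^n$ and $\aff^n$ are the projective and affine $n$-spaces over $\F$. Varieties may be reducible. The degree of a variety is the sum of the degrees of its irreducible components, and $\dim\emptyset=-\infty$. A \emph{$k$-subspace family} is a nonempty finite multiset of $k$-dimensional projective subspaces of $\proj^n$, or of $k$-dimensional affine subspaces of $\aff^n$.

\begin{definition}[\cite{Guo24}]
A $k$-subspace $W$ \emph{evades} a variety $\V$ if $\dim(W\cap \V')\le k+\dim \V'-n$ for each irreducible component $\V'$ of $\V$. A $k$-subspace family is \emph{$(n,d)$-evasive} if each variety of degree at most $d$ is evaded by some member. It is \emph{$(n,d,\eps)$-evasive} if each such variety is evaded by at least a $(1-\eps)$-fraction of the members.
\end{definition}

The size of these families is governed by the number
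\[
B=B(k,d,n):=\binom{n-k+d}{d}.
\]
Guo proved that for $d>1$, an $(n,d)$-evasive $k$-subspace family on $\proj^n$ has at least
\begin{equation}\label{eq_guolb}
\max\{d(n-k)(k+1)+1,\ B+(n-k+1)k\}
\end{equation}
members, and that a non-explicit family attains this bound. For $d=1$ the bound is $(n-k)(k+1)+1$.

\paragraph{Known constructions.}
The main theorem of \cite{Guo24} gives explicit $(n,d,\eps)$-evasive families of size $\poly(N(k,d,n),n,1/\eps)$, where
\[
N(k,d,n)=\min_{u\in\{k'+1,\,n-k\}}\binom{u(n-k+k'+1+d)}{ud},\qquad k'=\min\{k,d-2\}.
\]
Andrews and Garg \cite{AG26} constructed $(n,d,\eps)$-evasive families of size polynomial in $((n-k)d+1)^{n-k}$, $n$ and $1/\eps$, and $(n,d)$-evasive families of size $(nd+1)^{n-k}$. Their bounds are polynomial in \eqref{eq_guolb} when $d\ge n^{1+\Omega(1)}$ or $n-k=O(1)$. In many other ranges, both constructions are superpolynomially larger than \eqref{eq_guolb}.

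\subsection{Our Results}

\begin{theorem}[Main Theorem]\label{thm_main}
Let $n,d\in\N^+$, $k\in\{0,1,\dots,n-1\}$, $\eps\in(0,1)$, and $B=\binom{n-k+d}{d}$. There is an $(n,d,\eps)$-evasive $k$-subspace family $\cH$ on $\proj^n$ (resp.\ $\aff^n$) with the following properties.
\begin{enumerate}
\item If $\mathrm{char}(\F)=0$, then
\[
|\cH|=O(n^{12}B/\eps).
\]
The members of $\cH$ are given by linear equations over $\Q$, which can be computed deterministically with $\poly(|\cH|)$ bit operations.
\item If $\mathrm{char}(\F)=p>0$, then
\[
|\cH|=O(n^3d^2B^3/\eps).
\]
The members of $\cH$ are given by linear equations over a field $\F_q$ with $q\le\poly(|\cH|,p)$. The field and the equations can be computed deterministically with $\poly(|\cH|,\log p)$ bit operations.
\end{enumerate}
All implied constants are absolute.
\end{theorem}

Guo's lower bound is at least $\max\{B,n,d\}$. So in every characteristic and for all parameters, $|\cH|$ is polynomial in that lower bound and linear in $1/\eps$. This resolves the third open problem of \cite{Guo24} up to a polynomial. The table compares the bounds for constant $\eps$.

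\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cc|cc|c}
 & \cite{Guo24} & \cite{AG26} & char.\ $p$ & char.\ $0$ & lower bound\\ \hline
$k=n/2$, $d$ fixed & $n^{O(d^2)}$ & $2^{O(n\log n)}$ & $O(n^{3d+3})$ & $O(n^{d+12})$ & $\Omega_d(n^d)$\\
$n-k=d=\log n$ & $n^{O(\log n)}$ & $n^{O(\log\log n)}$ & $n^{O(1)}$ & $n^{O(1)}$ & $n^{\Omega(1)}$\\
$n-k=d=n/2$ & $2^{O(n^2)}$ & $2^{O(n\log n)}$ & $2^{3n}n^{O(1)}$ & $2^nn^{O(1)}$ & $\Omega(2^n/\sqrt n)$
\end{tabular}
\end{center}

\begin{rem}
We have not tried to optimize the exponent $12$. Andrews and Garg \cite{AG26} show that passing from $\proj^n$ to $\aff^n$ even gives \emph{strong} evasiveness, meaning that intersections of nonnegative expected dimension are nonempty, at the cost of a constant factor in $\eps$. Their observation applies to our families as well.
\end{rem}

\paragraph{Lower bound.}
A simple case of Guo's argument also accounts for $\eps$ and for affine space.

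\begin{proposition}\label{prop_lb}
Every $(n,d,\eps)$-evasive $k$-subspace family on $\proj^n$ or $\aff^n$ has at least $(B-1)/\eps$ members.
\end{proposition}

Thus in characteristic zero our families are optimal up to a factor $O(n^{12})$, whatever $k$, $d$ and $\eps$ are. The number of random bits needed to sample a member is optimal up to an additive $O(\log n)$.

\subsubsection{Derandomizing Noether's Normalization Lemma}

Noether's lemma says that a general linear projection maps an $r$-dimensional variety finitely onto $\proj^r$ or $\aff^r$. As in \cite{Guo24}, evasive families replace the general projection by an explicit list.

\begin{corollary}\label{cor_noether}
Let $1\le r<n$, $d\in\N^+$, and $\eps\in(0,1)$. There is an explicit collection $\mathcal L$ of linear maps $\aff^{n+1}\to\aff^{r+1}$ (resp.\ $\aff^n\to\aff^r$) with the following property. For every variety $\V$ in $\proj^n$ (resp.\ $\aff^n$) of dimension $r$ and degree at most $d$, all but at most an $\eps$-fraction of $\mathcal L$ induce a finite surjective morphism from $\V$ to $\proj^r$ (resp.\ $\aff^r$). The size of $\mathcal L$ and the cost of computing it are as in Theorem~\ref{thm_main}, with $B=\binom{r+1+d}{d}$ (resp.\ $B=\binom{r+d}{d}$).
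\end{corollary}

\subsection{Proof Overview}

Let $r=n-k-1$. Two reductions from \cite{Guo24} let us assume that $\V$ is equidimensional of dimension $r$ and lies in $\proj^m$, where $m\le r+d$. We need $r+1$ linear forms with no common zero on $\V$.

\paragraph{Arbitrary characteristic.}
Let $M$ be an $(r+1)\times(m+1)$ Vandermonde matrix. We use the rows of
\[
M(t)=M\cdot\diag(t^{w_0},\dots,t^{w_m})
\]
for suitable integers $w_j$. A nonzero vector in $\ker M$ has at least $r+2$ nonzero entries. So if $x\in\V\cap\ker M(t)$ and $t$ is tiny, there is a set $T$ of $r+2$ coordinates with $|x_j|\approx|t|^{-w_j}$ for $j\in T$. Any $r+2$ coordinates on $\V$ satisfy an equation of degree at most $d$, which has at most $B$ terms. If these terms have distinct weights, one of them dominates at $x$, a contradiction. Since $m\le r+d$, there are only $\poly(B)$ sets $T$, so weights of size $\poly(B)$ suffice.

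\paragraph{Characteristic zero.}
Here we let $t$ run through a geometric progression and count the values at which $\ker M(t)$ meets $\V$. Suppose $\V$ is irreducible and has codimension $c$ in its linear span. Up to $\poly(n)$ factors, only $\binom{r+c+1}{r+2}$ sets $T$ can occur, and this can be about as large as $B$. The Newton polygon of the equation on $T$ allows about $B$ values of $t$ for each $T$. These two estimates give a bound of about $B^2$.

The key point is that they cannot both be tight. We show that the values of $t$ belonging to one set $T$ give linearly independent sections of the adjoint bundle $K+(r+2)H$ on a resolution of $\V$. By Castelnuovo's method, the number of such sections is only about $\binom{r+d/c}{r}$. The product of the two counts is then at most $\poly(n)\cdot B$ for every $c$.

\subsection{Other Related Work}

The reduction to equidimensional varieties, the use of Chow forms, and the use of a rank condenser to shrink the ambient space are all from \cite{Guo24}. Degenerating a variety by a weight vector is classical. Eisenbud and Sturmfels \cite{ES94} used initial ideals to find sparse Noether normalizations of a given variety, and the geometry behind Lemma~\ref{lem_generic} is that of the Chow polytopes of Kapranov, Sturmfels, and Zelevinsky \cite{KSZ92}. Weights that separate monomials are a standard tool of sparse PIT \cite{KS01}.

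The argument in characteristic zero is a study of how a line meets the \emph{amoeba} of a hypersurface \cite{GKZ94}. Lang, Shapiro, and Shustin \cite{LSS21} bound such intersections, and for plane curves they do so in terms of the genus. Lemma~\ref{lem_forms} is a bound in the same spirit in every dimension, and its proof adapts the peak section technique of complex geometry \cite{Tia90}. Lemma~\ref{lem_castelnuovo} follows Harris's extension of Castelnuovo's genus bound \cite{Har81}. Castelnuovo theory also underlies the computation of the dimension of the Chow variety of curves in \cite{EH92}.

\paragraph{Organization of the paper.}
Section~\ref{sec_pre} collects the results that we quote. Theorem~\ref{thm_main} is proved in Section~\ref{sec_main}, Proposition~\ref{prop_lb} in Section~\ref{sec_lb}, and Corollary~\ref{cor_noether} in Section~\ref{sec_app}. Section~\ref{sec_open} lists open problems.

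\section{Preliminaries and Notations}\label{sec_pre}

Fix $n,d,k$ as in Theorem~\ref{thm_main} and put
\[
r=n-k-1,\qquad m=\min\{n,r+d\},\qquad D=(r+1)d.
\]
Then $B=\binom{r+1+d}{r+1}$ is the number of monomials of degree $d$ in $r+2$ variables. We have $B\ge r+d+1$, and hence $r+2\le m+1\le B$.

Coordinates are indexed from $0$. We call a projective variety \emph{relevant} if it is equidimensional of dimension $r$ and has degree at most $d$. A matrix $A$ \emph{misses} a projective variety $\V$ if $Ax\ne0$ for all $x\in\V$.

Fix distinct $a_0,\dots,a_n\in\F$, taking $a_j=j$ in characteristic zero. Define
\[
M=(a_j^i)_{0\le i\le r,\ 0\le j\le m},\qquad
E(\alpha)=(a_j^i\alpha^j)_{0\le i\le m,\ 0\le j\le n},
\]
where $0^0=1$. Any $r+1$ columns of $M$ are linearly independent.

\subsection{Preliminaries on Algebraic Geometry}

\begin{lemma}[{\cite[Section~3]{Guo24}}]\label{lem_guo}
Let $\cH$ be a $k$-subspace family on $\proj^n$.
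\begin{enumerate}
\item If every relevant variety meets at most an $\eps$-fraction of $\cH$, then $\cH$ is $(n,d,\eps)$-evasive.
\item If $\cH$ is $(n,d,\eps/2)$-evasive, then the nonempty sets $W\cap\aff^n$ with $W\in\cH$ form an $(n,d,\eps)$-evasive family on $\aff^n$, of size at least $|\cH|/2$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Chow forms; see {\cite[Chapter~3]{GKZ94}} and \cite{Guo24}]\label{lem_chow}
For each relevant $\V\subseteq\proj^n$ there is a polynomial $\mathcal R_\V$ of degree at most $D$ in the entries of an $(r+1)\times(n+1)$ matrix $A$ such that $\mathcal R_\V(A)\ne0$ if and only if $A$ misses $\V$.
\end{lemma}

\begin{lemma}\label{lem_basic}
Let $\V$ be an irreducible projective variety of dimension $r$ and degree $\delta$.
\begin{enumerate}
\item The codimension of $\V$ in its linear span $\spn(\V)$ is at most $\delta-1$.
\item For any $r+2$ coordinates, some nonzero homogeneous polynomial of degree at most $\delta$ in those coordinates vanishes on $\V$.
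\end{enumerate}
\end{lemma}

The first item is \cite[Corollary~18.12]{Har92}. For the second, project the affine cone over $\V$ to $\aff^{r+2}$. The closure of the image is a proper subvariety of degree at most $\delta$, so it lies in a hypersurface of degree at most $\delta$ \cite{Hei83}. As it is a cone, the equation can be taken homogeneous.

\subsection{Explicit Lossless Rank Condensers}

The matrices $E(\alpha)$ are the rank condenser of \cite{FS12,FSS14}. We include the short analysis in the form that we use.

\begin{lemma}\label{lem_condenser}
Let $\V\subseteq\proj^n$ be relevant. For all but at most $Dn$ values $\alpha\in\F$, the map $E(\alpha)$ is defined on all of $\V$ and sends it onto a relevant variety in $\proj^m$.
\end{lemma}

\begin{proof}
Consider a component of degree $\delta$. Let the columns of an $(n+1)\times h$ matrix $U$ be a basis for the span of its affine cone. By Lemma~\ref{lem_basic}, $h\le\min\{n+1,r+\delta\}\le m+1$. By the Cauchy--Binet formula, the top $h\times h$ minor of $E(\alpha)U$ is
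\[
\sum_{|J|=h}\det(a_j^i)_{0\le i<h,\,j\in J}\cdot\det(U_J)\cdot\alpha^{\sum_{j\in J}j},
\]
where $U_J$ consists of the rows of $U$ indexed by $J$. The Vandermonde factors are nonzero. Among the sets $J$ with $\det U_J\ne0$, exactly one minimizes $\sum_{j\in J}j$, since a matroid with distinct weights has a unique basis of minimum weight. So the minor is a nonzero polynomial in $\alpha$, of degree at most $hn\le(r+1)\delta n$. Away from its roots, $E(\alpha)$ embeds the span of the component linearly. Now sum over the components.
\end{proof}

\subsection{Preliminaries on Complex Geometry}

The next two results are needed only in characteristic zero.

\begin{lemma}[Castelnuovo; see {\cite[Chapter~III]{ACGH85}} and {\cite[Proposition~18.10]{Har92}}]\label{lem_points}
Let $\V\subseteq\proj^{r+c}_\C$ be irreducible of dimension $r\ge1$ and degree $\delta$, and not contained in a hyperplane, where $c\ge1$. A general $c$-subspace meets $\V$ in $\delta$ points in linearly general position. For each $b\ge0$, these points impose at least $\min\{\delta,bc+1\}$ independent conditions on forms of degree $b$.
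\end{lemma}

For an $(r,0)$-form $\phi$ on a complex manifold of dimension $r$, write $|\phi|^2$ for the measure $(\sqrt{-1})^{r^2}\phi\wedge\bar\phi$. We use the $L^2$ estimate for $\bar\partial$ in the following form.

\begin{theorem}[H\"ormander \cite{Hor65}; Demailly {\cite[Th\'eor\`eme~4.1]{Dem82}}]\label{thm_hormander}
Let $Y$ be a smooth complex affine variety of dimension $r$, and let $\psi$ be a smooth strictly plurisubharmonic function on $Y$. Let $\eta$ be a nowhere vanishing holomorphic $r$-form and $F$ a smooth function on $Y$. Then there is a holomorphic $r$-form $\sigma$ on $Y$ with
\[
\int_Y|F\eta-\sigma|^2e^{-\psi}\le\int_Y|\bar\partial F|_\psi^2\,|\eta|^2e^{-\psi},
\]
provided that the right side is finite. Here $|\cdot|_\psi$ is the norm defined by the complex Hessian of $\psi$. In local coordinates $\zeta$ in which this Hessian is diagonal,
\[
|\bar\partial F|_\psi^2=\sum_j\frac{|\partial F/\partial\bar\zeta_j|^2}{\partial^2\psi/\partial\zeta_j\partial\bar\zeta_j}.
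\]
\end{theorem}

We also use the standard fact that a locally square-integrable holomorphic function on the complement of a proper analytic subset of a connected complex manifold extends holomorphically across that subset.

\section{Proof of the Main Theorem}\label{sec_main}

By Lemma~\ref{lem_guo}(2), it is enough to treat $\proj^n$.

\subsection{Reducing to a Curve of Matrices}

The following is the usual passage from a hitting set generator to a hitting set \cite{SY10}.

\begin{lemma}\label{lem_curve}
Let $A(z)$ be an $(r+1)\times(n+1)$ matrix of univariate polynomials of degree at most $\Delta\ge1$. Suppose that each relevant $\V\subseteq\proj^n$ is missed by $A(z)$ for some $z\in\F$. Let $S\subseteq\F$ have size $\lceil D\Delta/\eps\rceil$, and for each $z\in S$ choose a $k$-subspace of $\proj\ker A(z)$. These subspaces form an $(n,d,\eps)$-evasive family.
\end{lemma}

\begin{proof}
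The choice is possible because $\dim\ker A(z)\ge n-r=k+1$. For relevant $\V$, the polynomial $\mathcal R_\V(A(z))$ is nonzero and has degree at most $D\Delta$. So $\V$ meets at most $D\Delta\le\eps|S|$ of the subspaces, and Lemma~\ref{lem_guo}(1) applies.
\end{proof}

\subsection{A Construction in Arbitrary Characteristic}\label{sec_any}

Given $w\in\N^{m+1}$, the \emph{weight} of a monomial $x^\mu$ is $w\cdot\mu$.

\begin{lemma}\label{lem_weights}
In time $\poly(B)$ one can compute $w\in\{0,\dots,B^3-1\}^{m+1}$ with the following property. For every set $T\subseteq\{0,\dots,m\}$ of size $r+2$ and every $\delta\le d$, the monomials of degree $\delta$ in the variables $(x_j)_{j\in T}$ have distinct weights. In particular, the $w_j$ are distinct.
\end{lemma}

\begin{proof}
Multiplying by a power of a variable reduces the claim to $\delta=d$. Each set $T$ and each pair of distinct monomials $x^\mu,x^{\mu'}$ of degree $d$ supported on $T$ give a constraint $w\cdot(\mu-\mu')\ne0$. Assign it to the largest $j$ with $\mu_j\ne\mu'_j$. Since this $j$ lies in $T$, at most $\binom m{r+1}\binom B2<B^3$ constraints are assigned to any one index. Once $w_0,\dots,w_{j-1}$ are fixed, each constraint assigned to $j$ excludes at most one value of $w_j$. Choose $w_0,\dots,w_m$ in order, each time taking the least nonnegative integer that is not excluded.
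\end{proof}

Fix this $w$ from now on, and put
\[
M(t)=M\cdot\diag(t^{w_0},\dots,t^{w_m}),\qquad A(\alpha,t)=M(t)E(\alpha).
\]

\begin{lemma}\label{lem_generic}
If $\V\subseteq\proj^m$ is relevant, then $M(t)$ misses $\V$ for all but finitely many $t\in\F$.
\end{lemma}

\begin{proof}
We may assume that $\V$ is irreducible. If the claim fails, then $\{(t,x)\in\F^\times\times\V:M(t)x=0\}$ contains an irreducible curve on which $t$ is nonconstant. Let $\mathbb K$ be the function field of this curve. Choose a place of $\mathbb K/\F$ at which $t$ vanishes, and let $\val$ be its valuation. The residue field is $\F$. The curve gives a nonzero $x\in\mathbb K^{m+1}$ that satisfies the equations of $\V$ and $M(t)x=0$.

Put $y_j=t^{w_j}x_j$, and scale $x$ so that $\min_j\val(y_j)=0$. The residue of $y$ is a nonzero vector in $\ker M$, so it has at least $r+2$ nonzero entries. Hence there is a set $T$ of size $r+2$ with $\val(x_j)=-w_j\val(t)$ for all $j\in T$.

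Lemma~\ref{lem_basic}(2) gives a nonzero homogeneous polynomial $f=\sum_\mu f_\mu x^\mu$ over $\F$, of degree at most $d$ and in the variables indexed by $T$, that vanishes at $x$. Its nonzero terms have valuations $-(w\cdot\mu)\val(t)$ at $x$. These are distinct by Lemma~\ref{lem_weights}, so the terms cannot sum to zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(2)]
Let $\V\subseteq\proj^n$ be relevant. Choose $\alpha$ as in Lemma~\ref{lem_condenser}, and then choose $t$ such that $M(t)$ misses $E(\alpha)\V$, using Lemma~\ref{lem_generic}. Then $A(\alpha,t)$ misses $\V$. So $\mathcal R_\V(A(\alpha,t))$ is a nonzero polynomial in $\alpha$ and $t$. Its degree in $\alpha$ is at most $Dn$, so it stays nonzero under the substitution $(\alpha,t)=(z,z^{Dn+1})$.

The entries of $A(z,z^{Dn+1})$ have degree at most $\Delta=(Dn+1)B^3$. Lemma~\ref{lem_curve} now gives an $(n,d,\eps)$-evasive family of size
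\[
|S|=\lceil D(Dn+1)B^3/\eps\rceil=O(n^3d^2B^3/\eps).
\]
Take $S$ and $a_0,\dots,a_n$ inside $\F_q$, where $q$ is the least power of $p$ with $q\ge|S|$. Either $q=p$, or $q<|S|^2$ and $\F_q$ can be constructed by exhaustive search. The remaining work is Lemma~\ref{lem_weights} and linear algebra over $\F_q$.
\end{proof}

\begin{rem}
A constraint in Lemma~\ref{lem_weights} depends only on $\mu-\mu'$. So the greedy choice also satisfies $w_j\le\binom m{r+1}(2d+1)^{r+1}=O((nd)^{n-k})$, and $B^3$ may be replaced by $\min\{B^3,(nd)^{n-k}\}$ in Theorem~\ref{thm_main}(2).
\end{rem}

\subsection{Improved Construction in Characteristic Zero}

Now let $\mathrm{char}(\F)=0$. Set
\[
t_i=2^{-40B^5i}\quad(i\in\N^+),\qquad L=4(m+1)^7B.
\]
The improvement rests on the following quantitative form of Lemma~\ref{lem_generic}.

\begin{theorem}\label{thm_count}
If $\V\subseteq\proj^m$ is relevant, then $M(t_i)$ misses $\V$ for all but at most $L$ indices $i\in\N^+$.
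\end{theorem}

The variety $\V$ is defined over an algebraically closed subfield of finite transcendence degree over $\Q$, and such a field embeds in $\C$. Extending an algebraically closed base field does not affect dimension, degree, or emptiness. As $M(t_i)$ is rational, we may assume $\F=\C$ when proving Theorem~\ref{thm_count}.

We bound the number of indices one component at a time. Throughout Sections~\ref{sec_sets}--\ref{sec_cast}, we use the following notation.
\begin{itemize}
\item $\V\subseteq\proj^m_\C$ is irreducible, of dimension $r$ and degree $\delta\le d$, and $c$ is its codimension in $\spn(\V)$.
\item $I\subseteq\N^+$ is the set of indices $i$ such that $M(t_i)$ does not miss $\V$. It is finite by Lemma~\ref{lem_generic}.
\item $\kappa=40B^5\ln2$, so that $t_i=\exp(-\kappa i)$. Also $\rho=B^2$ and $R=9B^2$.
\end{itemize}
Since $\kappa>27B^5$ and $m+1,d\le B$, we have
\begin{equation}\label{eq_kappa}
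\kappa>\ln((m+1)!)+(m+1)\rho,\qquad \kappa>2\rho+B^2(2dR+\ln B).
\end{equation}

\subsubsection{Few Sets of Coordinates Occur}\label{sec_sets}

\begin{lemma}\label{lem_witness}
For each $i\in I$ there are a nonzero vector $x^{(i)}$ representing a point of $\V$ and a set $T_i\subseteq\{0,\dots,m\}$ of size $r+2$ such that
\[
|x^{(i)}_j|\le\exp(\kappa iw_j)\ \text{ for all }j,\qquad
|x^{(i)}_j|\ge\exp(\kappa iw_j-\rho)\ \text{ for }j\in T_i.
\]
\end{lemma}

\begin{proof}
Choose $x\in\V$ with $M(t_i)x=0$. Put $y_j=t_i^{w_j}x_j$, and scale $x$ so that $\max_j|y_j|=1$. List the indices as $j_0,\dots,j_m$ in nonincreasing order of $|y_j|$. The polynomial $Q(z)=\prod_{u=1}^r(z-j_u)$ has degree $r$, so $My=0$ gives $\sum_jQ(j)y_j=0$. Therefore
\[
1\le|Q(j_0)y_{j_0}|\le\sum_{u>r}|Q(j_u)|\,|y_{j_u}|\le m^{r+1}|y_{j_{r+1}}|.
\]
As $(r+1)\ln m\le\rho$, we can take $x^{(i)}=x$ and $T_i=\{j_0,\dots,j_{r+1}\}$.
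\end{proof}

Fix such $x^{(i)}$ and $T_i$. The next proof uses the bookkeeping of patience sorting \cite{AD99}.

\begin{lemma}\label{lem_sets}
There is a collection of at most $(m+1)^2$ sets, each of size at most $r+c+1$, such that for all but at most $(m+1)^2$ indices $i\in I$, the set $T_i$ is contained in a member of the collection.
\end{lemma}

\begin{proof}
A \emph{chain} of length $u$ is a sequence $(i_1,j_1),\dots,(i_u,j_u)$ with $i_a\in I$ and $j_a\in T_{i_a}$ for all $a$, such that
\[
i_1<\dots<i_u\qquad\text{and}\qquad w_{j_1}<\dots<w_{j_u}.
\]
Clearly $u\le m+1$. We claim that $u\le r+c+1$.

Expand the determinant of $(x^{(i_a)}_{j_b})_{1\le a,b\le u}$, and put $\Omega=\sum_ai_aw_{j_a}$. The diagonal term has absolute value at least $\exp(\kappa\Omega-u\rho)$. For any permutation $\pi$ other than the identity, the strict rearrangement inequality and integrality give $\sum_ai_aw_{j_{\pi(a)}}\le\Omega-1$. So every other term has absolute value at most $\exp(\kappa\Omega-\kappa)$. By \eqref{eq_kappa}, the determinant is nonzero. The vectors $x^{(i_a)}$ are thus linearly independent. They lie in a vector space of dimension $r+c+1$, which proves the claim.

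For $u\ge1$ and $i\ge0$, let $\lambda_u(i)$ be the least value of $w_{j_u}$ over chains of length $u$ with $i_u\le i$. Put $\lambda_u(i)=\infty$ if there is no such chain. Let
\[
J(i)=\{j:w_j=\lambda_u(i)\text{ for some }u\}.
\]
By the claim, $|J(i)|\le r+c+1$, and $J(0)=\emptyset$. Each $\lambda_u$ is nonincreasing and takes at most $m+1$ finite values. So the vector $\lambda(i)=(\lambda_u(i))_u$ differs from $\lambda(i-1)$ for at most $(m+1)^2$ indices $i$, and $J(i)$ takes at most $(m+1)^2$ nonempty values.

It remains to show that $T_i\subseteq J(i)$ whenever $i\in I$ and $\lambda(i)=\lambda(i-1)$. Let $j\in T_i$, and let $u$ be least with $\lambda_u(i-1)\ge w_j$. By minimality, there is a chain of length $u-1$ (empty if $u=1$) whose indices are less than $i$ and whose weights are less than $w_j$. Appending $(i,j)$ to it shows that
\[
\lambda_u(i)\le w_j\le\lambda_u(i-1)=\lambda_u(i).
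\]
Hence $j\in J(i)$.
\end{proof}

\subsubsection{From Intersections to Differential Forms}

In this part and the next, assume $c\ge1$. Then $r\ge1$, because $\V$ is irreducible. Let $\nu:\widetilde\V\to\V$ be a projective resolution of singularities. Write $K$ for the canonical class of $\widetilde\V$ and $H$ for the pullback of the hyperplane class.

\begin{lemma}\label{lem_forms}
For every set $T$, the number of $i\in I$ with $T_i=T$ is at most $h^0(\widetilde\V,K+(r+2)H)$.
\end{lemma}

\begin{proof}
Let $I_T=\{i\in I:T_i=T\}$, and assume that it is nonempty.

\medskip\noindent\emph{Step 1: Passing to a hypersurface.}
The coordinates in $T$ are algebraically dependent on the affine cone over $\V$, which has dimension $r+1$. Let $T_0\subseteq T$ be a minimal dependent subset, and let $f$ be the irreducible homogeneous polynomial relating its coordinates. Remove one element from $T_0$, extend the rest to a transcendence basis consisting of coordinates, and put the removed element back. This gives a set $T'\supseteq T_0$ of size $r+2$.

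Projection to the coordinates in $T'$ is a dominant, generically finite rational map
\[
\pi:\V\dashrightarrow X:=\{f=0\}\subseteq\proj^{r+1}.
\]
By Lemma~\ref{lem_basic}(2), $\deg f\le d$. Rename the indices so that $T'=\{0,\dots,r+1\}$ and $w_0<\dots<w_{r+1}$. For each $i\in I_T$, the hypersurface $X$ has a point $\xi^{(i)}$ with
\begin{equation}\label{eq_near}
\kappa iw_j-\rho\le\ln|\xi^{(i)}_j|\le\kappa iw_j\qquad(0\le j\le r+1).
\end{equation}
Indeed, take $\xi^{(i)}_j=x^{(i)}_j$ for $j\in T_0$, and $\xi^{(i)}_j=\exp(\kappa iw_j)$ for the other $j$, on which $f$ does not depend.

\medskip\noindent\emph{Step 2: Cutting the hypersurface into pieces.}
Let $G\subseteq\proj^{r+1}$ be the torus on which all coordinates are nonzero, and let $N=w_{r+1}-w_0$. On $G$, define
\[
z_j=x_j^{N}x_0^{w_j-w_{r+1}}x_{r+1}^{w_0-w_j},\qquad v_j=\frac{\ln|z_j|}N\quad(1\le j\le r),\qquad s=\frac{\ln|x_{r+1}/x_0|}N.
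\]
Thus $v_j$ is $\ln|x_j|$ minus a convex combination of $\ln|x_0|$ and $\ln|x_{r+1}|$. With $v_0=v_{r+1}=0$, we have
\begin{equation}\label{eq_coord}
\ln|x_j/x_0|=s(w_j-w_0)+v_j\qquad(0\le j\le r+1).
\end{equation}
In particular, $(s,v):G\to\R^{r+1}$ is proper. By \eqref{eq_near}, at $\xi^{(i)}$ we have $|s-\kappa i|\le\rho$ and $|v_j|\le\rho<R$ for all $j$. Let $P\subseteq(\C^\times)^r$ be the product of annuli on which $|v_j|<R$ for all $j$.

Suppose $x\in X\cap G$ and $z(x)\in P$. The polynomial $f$ has at most $B$ terms, and they sum to zero at $x$. So the two largest, say $f_\mu x^\mu$ and $f_{\mu'}x^{\mu'}$, are within a factor of $B$ of each other in absolute value. By \eqref{eq_coord},
\[
\bigl|\ln|f_\mu/f_{\mu'}|+s\,w\cdot(\mu-\mu')\bigr|\le\ln B+2dR.
\]
By Lemma~\ref{lem_weights}, $w\cdot(\mu-\mu')$ is a nonzero integer. There are at most $B^2/2$ pairs of terms. So $s(x)$ lies in a set $\Sigma$, independent of $x$, that is a finite union of closed intervals of total length at most $B^2(2dR+\ln B)$. By \eqref{eq_kappa}, for each $i\ge0$ we can choose
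\[
\tau_i\in(\kappa i+\rho,\ \kappa(i+1)-\rho)\setminus\Sigma.
\]

Since $\Sigma$ is bounded, the fibers of $z:X\cap G\to(\C^\times)^r$ over $P$ are compact affine varieties, and hence finite. The fiber through $\xi^{(i)}$ is nonempty. So this map from an irreducible $r$-dimensional variety is dominant and generically finite. Choose a nonempty affine Zariski-open set $Z\subseteq(\C^\times)^r$ over which it is finite and \'etale, and let $Y\subseteq X\cap G$ be the preimage of $Z$. Then $Y$ is smooth and affine. For $i\in I_T$, put
\[
Y_i=\{x\in Y:z(x)\in P,\ \tau_{i-1}<s(x)<\tau_i\}.
\]
These sets are disjoint. They are open and closed in $Y\cap z^{-1}(P)$, because $\tau_{i-1},\tau_i\notin\Sigma$. They are nonempty, because $\xi^{(i)}$ satisfies the open conditions defining $Y_i$ and $Y$ is dense in $X$ in the Euclidean topology. As $P\cap Z$ is connected, each $Y_i$ is a finite covering space of $P\cap Z$.

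\medskip\noindent\emph{Step 3: One holomorphic form for each piece.}
The functions $\zeta_j=N^{-1}\log z_j$ are local coordinates on $Y$, with $\mathrm{Re}\,\zeta_j=v_j$. The form $\eta=d\zeta_1\wedge\dots\wedge d\zeta_r$ is globally defined and nowhere zero. Since $Y_i$ covers $P\cap Z$, there is a constant $\gamma_i>0$ such that
\begin{equation}\label{eq_push}
\int_{Y_i}\Phi(v)\,|\eta|^2=\gamma_i\int_{\R^r}\Phi(v)\,dv
\end{equation}
for every continuous $\Phi$ supported in $(-R,R)^r$. Define
\[
\theta(u)=2\ln\cosh(u/r),\qquad\psi=\sum_{j=1}^r\theta(v_j).
\]
Then $\theta''=2r^{-2}e^{-\theta}>0$. The complex Hessian of $\psi$ in the coordinates $\zeta$ is diagonal with entries $\theta''(v_j)/4$, so $\psi$ is strictly plurisubharmonic. Write $\|\phi\|^2=\int_Y|\phi|^2e^{-\psi}$, and let $\mathcal A$ be the space of holomorphic $r$-forms on $Y$ of finite norm. We claim that $\dim\mathcal A\ge|I_T|$.

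Choose a smooth function $g:\R\to[0,1]$ with compact support in $(-R,R)$, such that $g=1$ on $[-R/2,R/2]$ and $|g'|\le3/R$. Since $R\ge9r^2$, we have
\[
\Theta_0:=\int g^2e^{-\theta}\,du\ge2r\tanh1>r,\qquad
\Theta_1:=\int\frac{(g')^2}{\theta''}\,e^{-\theta}\,du=\frac{r^2}2\int(g')^2\,du\le\frac{9r^2}{2R}\le\frac12.
\]
For $b\in\C^{I_T}$, let $F_b$ equal $b_i\prod_jg(v_j)$ on $Y_i$, and $0$ outside the sets $Y_i$. This is a smooth function on $Y$. On $Y_i$ we have $\partial F_b/\partial\bar\zeta_j=\frac12b_ig'(v_j)\prod_{l\ne j}g(v_l)$. So \eqref{eq_push} gives
\[
\|F_b\eta\|^2=\Theta_0^r\sum_i\gamma_i|b_i|^2,\qquad
\int_Y|\bar\partial F_b|^2_\psi\,|\eta|^2e^{-\psi}=r\,\Theta_1\Theta_0^{r-1}\sum_i\gamma_i|b_i|^2\le\frac12\|F_b\eta\|^2.
\]
By Theorem~\ref{thm_hormander}, some $\sigma\in\mathcal A$ satisfies $\|F_b\eta-\sigma\|^2\le\frac12\|F_b\eta\|^2$. For $b\ne0$, this shows that $F_b\eta$ is not orthogonal to $\mathcal A$. The forms $F_b\eta$ make up a space of dimension $|I_T|$, so the claim follows.

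\medskip\noindent\emph{Step 4: Extending the forms.}
Let $U\subseteq\widetilde\V$ be a dense Zariski-open set on which $\pi\circ\nu$ is an \'etale morphism to $Y$. For $\sigma\in\mathcal A$, the product
\[
\widetilde\sigma=x_0x_1\cdots x_{r+1}\cdot(\pi\circ\nu)^*\sigma
\]
is a holomorphic section of $K+(r+2)H$ over $U$. Give $H$ the smooth metric in which $x_j$ has length $|x_j|/\|x\|_2$, where $\|x\|_2$ is the Euclidean norm of all $m+1$ coordinates. With extrema taken over $0\le j\le r+1$, we have
\[
\psi\le2\max_j|v_j|\le2\ln\frac{\max_j|x_j|}{\min_j|x_j|},
\]
and therefore
\[
\frac{|x_0\cdots x_{r+1}|^2}{\|x\|_2^{2(r+2)}}\le\left(\frac{\min_j|x_j|}{\max_j|x_j|}\right)^2\le e^{-\psi}.
\]
The fibers of $U\to Y$ have bounded size, so $\widetilde\sigma$ is square-integrable. It therefore extends holomorphically to $\widetilde\V$. The map $\sigma\mapsto\widetilde\sigma$ is linear and injective, so $h^0(\widetilde\V,K+(r+2)H)\ge\dim\mathcal A\ge|I_T|$.
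\end{proof}

\subsubsection{Counting Differential Forms}\label{sec_cast}

For $x\in\N$, put
\[
\beta(x)=\binom{r+1+x}{r+1}=\prod_{u=1}^{r+1}\left(1+\frac xu\right).
\]
Thus $\beta(d)=B$. Let $\ell=\lceil(\delta-1)/c\rceil$, which is at least $1$ by Lemma~\ref{lem_basic}(1).

\begin{lemma}\label{lem_castelnuovo}
$h^0(\widetilde\V,K+(r+2)H)\le c\,\beta(\ell+1)$.
\end{lemma}

\begin{proof}
Let $\V_r=\widetilde\V$, and let $\V_{j-1}\subseteq\V_j$ be the preimage of a general hyperplane of $\spn(\V)$. By Bertini's theorems, $\V_j$ is smooth and irreducible for $j\ge1$. Also, $\V_0$ is a reduced set of $\delta$ points, which $\nu$ maps bijectively to a general linear section of $\V$. For $j\ge1$ and $a\in\mathbb Z$, put
\[
h_j(a)=h^0(\V_j,K_{\V_j}+(j-1+a)H).
\]
We want to bound $h_r(3)$. For each $j$, we have $h_j(a)=0$ when $a$ is sufficiently negative, since the divisor then has negative intersection with the power $H^{j-1}$ of the nef class $H$. For $j\ge2$, restricting to $\V_{j-1}$ and using the adjunction formula gives
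\begin{equation}\label{eq_rec}
h_j(a)-h_j(a-1)\le h_{j-1}(a).
\end{equation}

On the curve $\V_1$, Serre duality gives $h_1(a)=h^1(-aH)$. From the exact sequence
\[
0\to\cO(-aH)\to\cO((1-a)H)\to\cO_{\V_0}\to0,
\]
we see that $h_1(a)-h_1(a-1)$ equals $\delta$ minus the rank of the restriction map $H^0(\V_1,(1-a)H)\to\C^\delta$. If $a\le1$, this rank is at least $\min\{\delta,(1-a)c+1\}$ by Lemma~\ref{lem_points}. If $a\ge2$, we use only that it is nonnegative. Since $\delta\le c\ell+1$, both cases give
\[
h_1(a)-h_1(a-1)\le c\max\{0,\ell-1+a\}.
\]
Sum this inequality over $a$, and then sum \eqref{eq_rec} for $j=2,\dots,r$ in turn. We obtain $h_j(a)=0$ for $a\le1-\ell$, and $h_j(a)\le c\binom{\ell-1+a+j}{j+1}$ for $a>1-\ell$. In particular, $h_r(3)\le c\binom{\ell+2+r}{r+1}=c\,\beta(\ell+1)$.
\end{proof}

The next inequality shows that the growth of the number of sets $T$ with $c$ is offset by the decay of the bound above.

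\begin{lemma}\label{lem_product}
$\binom{r+c+1}{r+2}\cdot c\,\beta(\ell+1)\le(m+1)^5\beta(\delta)$.
\end{lemma}

\begin{proof}
Let $y=\max\{\ell-2,0\}$. Then $c(y+1)\le\delta$. This follows from the definition of $\ell$ if $\ell\ge2$, and from $c\le\delta-1$ if $\ell=1$. Since $\beta(x+1)\le(r+2)\beta(x)$ for all $x\in\N$, we have $\beta(\ell+1)\le(r+2)^3\beta(y)$. Also,
\[
\binom{r+c+1}{r+2}=\frac{r+c+1}{r+2}\,\beta(c-1)\le c\,\beta(c-1).
\]
For $x,y\ge0$ and $u\ge1$, we have $(1+x/u)(1+y/u)\le1+(x+y+xy)/u$. Hence
\[
\beta(c-1)\beta(y)\le\beta(c(y+1)-1)\le\beta(\delta).
\]
So the left side of the lemma is at most $c^2(r+2)^3\beta(\delta)$. Both $c$ and $r+2$ are at most $m+1$.
\end{proof}

\subsubsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm_count}]
First let $\V$ be irreducible of degree $\delta$. If $c=0$, then no $T_i$ fits in a set of size $r+c+1$, so Lemma~\ref{lem_sets} gives $|I|\le(m+1)^2$. If $c\ge1$, then Lemmas~\ref{lem_sets}--\ref{lem_product} give
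\[
|I|\le(m+1)^2+(m+1)^2\binom{r+c+1}{r+2}\,c\,\beta(\ell+1)\le2(m+1)^7\beta(\delta).
\]
As $\beta(\delta)\ge2$, in both cases $|I|\le4(m+1)^7(\beta(\delta)-1)$.

The polynomial $\beta(x)-1$ has nonnegative coefficients and no constant term, so it is increasing and superadditive for $x\ge0$. Summing over the components of a relevant variety therefore gives at most $4(m+1)^7(\beta(d)-1)\le L$ indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(1)]
Suppose first that $n\le r+d$, so that $m=n$. Each $M(t_i)$ has rank $r+1$. Take
\[
\cH=\{\proj\ker M(t_i):1\le i\le\lceil L/\eps\rceil\}.
\]
This family is $(n,d,\eps)$-evasive by Theorem~\ref{thm_count} and Lemma~\ref{lem_guo}(1), and its size is $O(n^7B/\eps)$.

Now suppose that $n>r+d$, so that $D\le n^2$. List the matrices
\[
A(\alpha,t_i),\qquad1\le\alpha\le Dn+1,\quad1\le i\le L+1,
\]
as $A_1,\dots,A_\Delta$, where $\Delta=(Dn+1)(L+1)=O(n^{10}B)$. Let $\V\subseteq\proj^n$ be relevant. By Lemma~\ref{lem_condenser}, one of the listed values of $\alpha$ maps $\V$ onto a relevant variety in $\proj^m$. By Theorem~\ref{thm_count}, one of the listed matrices $M(t_i)$ misses that variety. So some $A_u$ misses $\V$.

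By Lagrange interpolation, find a polynomial matrix $\widehat A(z)$ of degree less than $\Delta$ with $\widehat A(u)=A_u$ for $1\le u\le\Delta$. Apply Lemma~\ref{lem_curve} to $\widehat A$ with $S=\{1,\dots,\lceil D\Delta/\eps\rceil\}$. The resulting family has size $O(n^{12}B/\eps)$.

In both cases $|\cH|\ge nB/\eps$. The rational number $t_i^{w_j}$ has $O(B^8i)$ bits. Forming the matrices, interpolating, evaluating, and computing kernels over $\Q$ all take polynomial time. So the total bit complexity is $\poly(|\cH|)$.
\end{proof}

\section{Lower Bound}\label{sec_lb}

We use hypersurfaces in an $(r+1)$-subspace, which are the varieties responsible for the second term of \eqref{eq_guolb}.

\begin{proof}[Proof of Proposition~\ref{prop_lb}]
Let $\cH$ be $(n,d,\eps)$-evasive. Since $(r+1)+k=n$ and $\cH$ is finite, a general $(r+1)$-subspace $\Lambda$ meets every member of $\cH$. This holds in $\proj^n$ and in $\aff^n$. Select $\min\{|\cH|,B-1\}$ members, and pick a point of $\Lambda$ on each.

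The forms of degree $d$ on $\Lambda$ make up a vector space of dimension $B$. In the affine case, the same is true of the polynomials of degree at most $d$. So some nonzero element of this space vanishes at all the chosen points. Its zero set has dimension $r$ and degree at most $d$, and none of the selected members evades it. Hence $\min\{|\cH|,B-1\}\le\eps|\cH|$. As $\eps<1$, it follows that $B-1\le\eps|\cH|$.
\end{proof}

\section{Application to Noether's Normalization Lemma}\label{sec_app}

The deduction is the one in \cite{Guo24}. It relies on the fact that a linear projection whose center is disjoint from a projective variety restricts to a finite morphism on it \cite[Section~I.5.3]{Sha94}.

\begin{proof}[Proof of Corollary~\ref{cor_noether}]
In the projective case, apply Theorem~\ref{thm_main} with $k=n-r-1$. For each member $W$ of the family, take the map given by $r+1$ linear forms that define $W$. If $W$ evades $\V$, then $W\cap\V=\emptyset$, and the projection is finite on $\V$. Its image is closed and has dimension $r$, so it is all of $\proj^r$.

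In the affine case, let $H_\infty=\{x_0=0\}\cong\proj^{n-1}$, and let $\overline\V$ be the projective closure of $\V$. Then $\overline\V\cap H_\infty$ has dimension $r-1$ and degree at most $d$. Apply Theorem~\ref{thm_main} on $H_\infty$ with $k=n-r-1$, so that $B=\binom{r+d}{d}$. Each member $W$ is cut out in $H_\infty$ by $r$ linear forms $\lambda_1,\dots,\lambda_r$ in $x_1,\dots,x_n$. If $W$ evades $\overline\V\cap H_\infty$, then $(x_0,\lambda_1,\dots,\lambda_r)$ defines a finite surjection $\overline\V\to\proj^r$. The preimage of $\aff^r$ under it is $\V$. So $(\lambda_1,\dots,\lambda_r):\V\to\aff^r$ is finite and surjective.
\end{proof}

\section{Open Problems and Future Directions}\label{sec_open}

\begin{enumerate}
\item Can size $n^{O(1)}B/\eps$ be achieved explicitly in positive characteristic? Our proof of Theorem~\ref{thm_count} needs a nontrivial absolute value on the field of coefficients, and $\overline{\F}_p$ has none.
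\item Is there an explicit $(n,d)$-evasive family whose size is within a constant factor of \eqref{eq_guolb}, or equal to it?
\item In characteristic zero our coefficients have $\poly(B,n,1/\eps)$ bits. Can the same size be achieved with coefficients of only $\poly(n,d,\log(1/\eps))$ bits?
\end{enumerate}

\end{document}
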